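\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}

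\begin{document}

\title{{\bf Fat bundles over a homogeneous base}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fat bundles over homogeneous spaces for arbitrary invariant
connections, and prove two results. First, suppose that the base is
homogeneous under a unimodular Lie group, and that the fiber has dimension
at least two and is not a torus. Then the base is symmetric, the group is
transitive on the total space, and the connection is the canonical one.
For compact groups the torus does not occur, so B\'erard-Bergery's list of
1975 is complete. This answers a question of Boche\'nski, Szczepkowska,
Tralle and Woike. Second, if a fat principal bundle over a closed manifold
has a structure group of rank at least two, then every compact connected
group of its symmetries acts trivially on the base.
\end{abstract}

\section{Introduction}

A connection with curvature $\Omega$ on a principal $G$-bundle $P\to B$ is
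fat at $y\in\fg^*$ if
\begin{equation}\label{eq:fat}
\Omega_y=\langle y,\Omega(\cdot,\cdot)\rangle
\quad\mbox{is non-degenerate on every horizontal space.}
\end{equation}
The associated bundle with fiber $G/H$ is called fat if (\ref{eq:fat})
holds for all nonzero $y$ annihilating $\fh$. This condition is due to
Weinstein \cite{We}. In Riemannian geometry it describes the submersions
with totally geodesic fibers for which every plane spanned by a vertical
and a horizontal vector has positive curvature. In symplectic geometry it
is the condition under which minimal coupling yields a symplectic form.
Fat circle bundles correspond to integral symplectic forms, and are
plentiful. For fibers of higher dimension the condition is very
restrictive; see \cite{Zi,FZ}.

The main source of examples is the fibration
$$K/H\longrightarrow L/H\longrightarrow L/K$$
of compact homogeneous spaces, with the canonical connection given by the
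orthogonal decomposition $\fl=\fk\oplus\fm$. B\'erard-Bergery \cite{BB}
determined when it is fat. He found in particular that $L/K$ must be
symmetric if $\dim K/H\geq2$. The fat vectors of the canonical connection
were described by Lerman \cite{Le}, and by K\k{e}dra, Tralle and Woike
\cite{KTW} for noncompact semisimple groups.

However, a homogeneous bundle usually carries many invariant connections
besides the canonical one. Moreover, the isotropy group of the base need
not be transitive on the fiber, so the total space may have large
cohomogeneity. Boche\'nski, Szczepkowska, Tralle and Woike \cite{BSTW}
asked for a classification of the associated bundles over compact
homogeneous spaces that are fat with respect to an invariant connection,
and they treated the case of the canonical connection.

In this paper we answer this question for all invariant connections.
{\em An invariant fat connection with a fiber of dimension at least two is
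necessarily canonical, and the bundle is one of B\'erard-Bergery's.} We
assume nothing about the isotropy representation or about the action of the
isotropy group on the fiber. The proof works for any unimodular group, and
hence for closed locally homogeneous bases. In that generality torus
bundles are the only exception. The precise statement is
Theorem \ref{thm:main}.

Our other result concerns principal bundles. We know of no fat principal
bundle over a closed manifold whose structure group is nonabelian of rank
at least two, and the characteristic numbers of \cite{We,FZ} do not exclude
all of them. We do not decide whether such bundles exist. We prove that
they cannot be locally homogeneous, and that no circle acting nontrivially
on the base lifts to a symmetry of the connection. Thus the methods of low
cohomogeneity cannot produce one.

Some of our tools are classical. The characteristic forms and the use of
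vector fields on spheres come from \cite{We}. For canonical connections,
the positive curvature of the fiber was observed in \cite{BB}. Reduction to
root systems of rank two is a standard device in the classification of
positively curved homogeneous spaces; see \cite{WZ}.

In Section 2 we state the classification and reduce it to semisimple
algebras and subalgebras of maximal rank. Section 3 restricts the fiber,
and Section 4 shows that the connection is canonical. Section 5 treats
symmetries of principal bundles. Some open questions are collected in
Section 6.

Throughout, $G$ is a compact connected Lie group acting almost effectively
on $F=G/H$, and $B$ is connected of positive dimension. We identify $\fg$
with $\fg^*$ by an invariant inner product.

\section{Invariant fat connections}

In this section we express the problem in terms of Lie algebras and carry
out the first reduction.

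A covector $\eta\in T_p^*F$ defines the functional
$\xi\mapsto\eta(\xi_F(p))$ on $\fg$. The functionals coming from nonzero
covectors form the set
$$\Y=\Ad(G)(\fh^\perp\setminus\{0\}).$$
The bundle $M=P\times_GF$ is fat if (\ref{eq:fat}) holds for all $y\in\Y$.
This depends only on the vector fields on $F$ defined by the values of
$\Omega$. We may therefore replace $F$ by a finite cover, and $\fg$ by a
larger compact Lie algebra acting on it.

\begin{defi}
The connection is {\em $L$-invariant} if $L$ is a connected Lie group which
acts on $P$ by bundle automorphisms preserving the connection, and which is
transitive on $B$ with a compact stabilizer $K$.
\end{defi}

By Wang's theorem \cite{Wa} (see also \cite[Chapter II, \S11]{KN}), such a
connection is described by a linear map $\Lambda:\fl\to\fg$. Its
restriction $\rho=\Lambda|_\fk$ is the isotropy homomorphism, and
\begin{equation}\label{eq:wang}
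\Lambda[Z,X]=[\rho Z,\Lambda X],\qquad
\Omega(X,Y)=[\Lambda X,\Lambda Y]-\Lambda[X,Y]
\end{equation}
for $Z\in\fk$ and $X,Y\in\fl$. We call $\Lambda$ a Wang map. The form
$\Omega$ is $\fk$-equivariant and descends to $\fl/\fk$. Fatness means that
$\Omega_y$ is non-degenerate on $\fl/\fk$ for all $y\in\Y$. Given a
$\fk$-invariant complement $\fm$, the {\em canonical} connection is the one
with $\Lambda(\fm)=0$. Its curvature on $\fm$ is $-\rho([X,Y]_\fk)$.

Let $\fg_1$ be the subalgebra generated by $\Lambda(\fl)$. The holonomy
algebra $\fg_0$ is the ideal of $\fg_1$ generated by the values of
$\Omega$. For a fat connection these values span every tangent space of
$F$, so $\fg_0$ is transitive.

\begin{thm}\label{thm:main}
Let $M\to B=L/K$ be a bundle with fiber $F$, $\dim F\geq2$, which is fat
for an $L$-invariant connection. Assume that $L$ is unimodular. Then one of
the following holds.
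\begin{enumerate}
\item[(a)] The holonomy algebra is abelian, $F$ is a torus, and $L$ is
noncompact.
\item[(b)] There is a semisimple subalgebra $\fl'\subset\fl$ which is
transitive on $M$, such that $(\fl',\fl'\cap\fk)$ is a Riemannian symmetric
pair of equal rank and the connection is its canonical connection.
\end{enumerate}
In particular, for compact $L$ the bundle is, up to coverings, one of the
homogeneous fat bundles classified in \cite{BB}.
\end{thm}

\noindent{\bf Remark.} Let $B$ be a closed Riemannian manifold. Call a
connection over $B$ {\em locally homogeneous} if, after pulling back to the
universal cover $\widetilde B$, its automorphisms covering isometries act
transitively on $\widetilde B$. These automorphisms form a closed group of
isometries of a connection metric, with compact stabilizers in
$\widetilde B$. This group contains $\pi_1(B)$ as a cocompact lattice, so
it is unimodular. Hence Theorem \ref{thm:main} applies to its identity
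component.

\medskip

We first dispose of the abelian case.

\begin{pro}\label{pro:abelian}
Under the hypotheses of Theorem \ref{thm:main}, if $\fg_0$ is abelian, then
(a) holds.
\end{pro}
\pf A transitive abelian algebra of Killing fields acts freely. So $F$ is a
torus, $\dim\fg_0=\dim F\geq2$, and $\Omega_y$ is non-degenerate for every
nonzero $y\in\fg_0$. The orthogonal projection $\fg_1\to\fg_0$ is a
homomorphism. If $\Lambda_0$ is its composite with $\Lambda$, then
$\Omega(X,Y)=-\Lambda_0[X,Y]$.

Suppose that $L$ is compact. Using an invariant inner product on $\fl$,
write $\langle y,\Lambda_0X\rangle=\langle Z_y,X\rangle$. Then
$\Omega_y(X,Y)=-\langle[Z_y,X],Y\rangle$, so the centralizer of $Z_y$ is
exactly $\fk$ for every $y\neq0$. Thus $\fk$ contains a Cartan subalgebra of
$\fl$, and all $Z_y$ lie in it. Take a root of $\fl$ which is not a root of
$\fk$. It vanishes on $Z_y$ for some $y\neq0$, a contradiction. \qed

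\begin{pro}\label{pro:rank}
Under the hypotheses of Theorem \ref{thm:main}, assume that $\fg_0$ is not
abelian. Then there is a semisimple subalgebra $\fl'\subset\fl$ with
$\fl'+\fk=\fl$, such that $\fl'\cap\fk$ contains a Cartan subalgebra of
$\fl'$ and no nonzero ideal of $\fl'$.
\end{pro}
\pf Write $\fg_0=\fz\oplus\fs$ with $\fz$ central and $\fs\neq0$ semisimple.
Let $S\subset G$ be the compact connected group with Lie algebra $\fs$, and
$\pi:\fg_1\to\fs$ the projection. Then $\pi\Lambda$ is a Wang map with
curvature $\pi\Omega$.

Put $\fh_0=\fh\cap\fg_0$. If $\fh_0+\fz=\fg_0$, then
$\fs=[\fh_0,\fh_0]$ is an ideal of a transitive algebra and vanishes at a
point of $F$. It then vanishes on $F$, which is impossible. Hence there is a
nonzero functional $y$ on $\fg_0$ annihilating $\fh_0+\fz$. We regard it as
an element of $\fs$. Its whole $S$-orbit comes from nonzero covectors of
$F$. Let $\dim B=2m$, and consider Weinstein's invariant polynomial
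$$q(\xi)=\int_S\langle\Ad_gy,\xi\rangle^m\,dg,\qquad\xi\in\fs .$$
The forms $(\Omega_{\Ad_gy})^m$ are nonzero and all define the same
orientation. So $q(\pi\Omega)$ is an invariant volume form.

This form is not exact in the relative complex $C^*(\fl,\fk)$. Indeed, an
element of $C^{2m-1}(\fl,\fk)$ is the contraction of the volume form with a
vector $X$ centralizing $\fk$, and its differential is
$\pm\operatorname{tr}(\ad X)$ times the volume form. This vanishes by
unimodularity. By the Chern--Weil transgression formula, the class of
$q(\pi\Omega)$ in $H^*(\fl,\fk)$ is the same for all Wang maps extending
$\pi\rho$. Applying this to canonical connections, we obtain:
\begin{quote}
$(*)$ For every $\fk$-invariant complement $\fm$, there is
$\lambda\in\fk^*$ such that $\lambda([X,Y]_\fk)$ is non-degenerate on
$\fm$.
\end{quote}
Here $\lambda$ is one of the functionals
$\langle\Ad_gy,\pi\rho(\cdot)\rangle$.

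Let $\fn$ be the largest ideal of $\fl$ contained in $\fk$. By
(\ref{eq:wang}), $\rho(\fn)$ is an ideal of $\fg_1$ which commutes with the
values of $\Omega$. Thus it commutes with $\fg_0$, and $\pi\rho(\fn)=0$. It
follows that $\pi\Lambda$ descends to $\bar\fl=\fl/\fn$. The relative
complex is unchanged, so $(*)$ holds for $\bar\fl$ and $\bar\fk=\fk/\fn$.

Let $\fa$ be an abelian ideal of $\bar\fl$. For $Z\in\fa\cap\bar\fk$, the
operator $\ad Z$ is both nilpotent and semisimple. So $Z$ is central, and
$Z=0$ by the choice of $\fn$. We can therefore choose $\fm$ containing
$\fa$. Then $[\fa,\fm]\subset\fm$, and $(*)$ forces $\fa=0$. Hence
$\bar\fl$ is semisimple.

Its Killing form $\kappa$ is negative definite on $\bar\fk$. Take
$\fm=\bar\fk^\perp$ and write $\lambda=\kappa(Z,\cdot)$ with
$Z\in\bar\fk$. Then $(*)$ says that $\ad Z$ is invertible on $\fm$. So a
maximal abelian subalgebra of $\bar\fk$ containing $Z$ is a Cartan
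subalgebra of $\bar\fl$. By Levi's theorem, $\bar\fl$ lifts to a
subalgebra $\fl'\subset\fl$, which has the required properties. \qed

The restriction of $\Lambda$ to $\fl'$ describes the same connection. In
the next two sections we write $(\fl,\fk)$ for $(\fl',\fl'\cap\fk)$.

\section{The fiber}

The purpose of this section is to show that the fiber either has nonzero
Euler characteristic or is covered by a sphere.

Let $\ft\subset\fk$ be a Cartan subalgebra of $\fl$, and let $\fm$ be the
Killing-orthogonal complement of $\fk$. We say that a vector has weight
$\nu\in\ft^*$ if every $Z\in\ft$ acts on it by $i\nu(Z)$. Write the root
system of $\fl$ as $\Phi=\Phi_\fk\sqcup\Psi$, where $\Phi_\fk$ and $\Psi$
are the weights of $\fk/\ft$ and of $\fm$. Choose root vectors $e_\beta$,
and put
$$a_\beta=\Lambda(e_\beta)\in\fg_\C,\qquad\beta\in\Psi .$$
The algebra $\ft$ acts on $\fg$ through $\rho$, and $a_\beta$ has weight
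$\beta$.

For a real $\ft$-module $U$, we denote by $U^\nu\subset U_\C$ the weight
space of $\nu$. For a subspace $\Pi\subset\ft^*$, we denote by
$U_\Pi\subset U$ the real subspace with complexification
$\bigoplus_{\nu\in\Pi}U^\nu$.

\begin{lem}\label{lem:weights}
Let $y\in\Y$, and let $\Sigma=-\Sigma$ be the set of weights occurring in
$y$.
\begin{enumerate}
\item[(i)] For $\beta,\gamma\in\Psi$ we have
$\Omega_y(e_\beta,e_\gamma)=0$ unless $\beta+\gamma\in\Sigma$. For every
$\beta\in\Psi$ there is $\gamma\in\Psi$ with
$\Omega_y(e_\beta,e_\gamma)\neq0$.
\item[(ii)] If $\Sigma\subset\Pi$, then $\Omega_y$ is non-degenerate on
$\fm_\Pi$.
\item[(iii)] Let $E\subset\fg_\Pi$ be a subspace with
$E\setminus\{0\}\subset\Y$. Then $\dim E\leq1$ if
$\dim\fm_\Pi\equiv2\pmod4$, and $\dim E\leq3$ if
$\dim\fm_\Pi\equiv4\pmod8$.
\end{enumerate}
\end{lem}
\pf Part (i) follows from equivariance and non-degeneracy. If
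$\Sigma\subset\Pi$, it shows that $\fm_\Pi$ is $\Omega_y$-orthogonal to the
remaining root spaces, which gives (ii).

For (iii), view the forms $\Omega_y$, $y\in E$, as skew operators on
$\fm_\Pi$. By (ii), a basis of $E$ gives pointwise independent vector
fields on the unit sphere of $\fm_\Pi$. A sphere of dimension $1$ modulo
$4$ carries at most one such field, and a sphere of dimension $3$ modulo
$8$ carries at most three \cite{Ad}. \qed

\begin{lem}\label{lem:sign}
Let $\ft_G\subset\fg$ be a maximal abelian subalgebra containing
$\rho(\ft)$. There is a linear functional $f$ on $\ft_G$ which has a
constant nonzero sign on $\Y\cap C$ for every closed Weyl chamber $C$.
\end{lem}
\pf Fix $\beta\in\Psi$ and put
$f(y)=\Omega_y(\operatorname{Re}e_\beta,\operatorname{Im}e_\beta)$.
Elements of $\ft_G$ have weight zero, so $f$ has no zero on $\Y\cap\ft_G$
by Lemma \ref{lem:weights}(i). The map sending an element of $\fg$ to its
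conjugate in $C$ is continuous. Hence $\Y\cap C$ is connected, being the
image of $\fh^\perp\setminus\{0\}$. \qed

We shall use the classification of normal homogeneous spaces of positive
curvature, due to Berger \cite{Be} and Wilking \cite{Wi}; see also
\cite{WZ}. In odd dimensions at least three it says the following. The
universal cover is a sphere with a linear action, or it is one of
\begin{equation}\label{eq:three}
SO(5)/SO(3),\qquad SU(5)/Sp(2)S^1,\qquad (SU(3)\times SO(3))/U(2),
\end{equation}
and $\fg$ acts through the Lie algebra of the displayed group.

\begin{pro}\label{pro:fiber}
Either $\rk H=\rk G$, or the universal cover of $F$ is the unit sphere of a
Euclidean space $V$ and $\fg\subset\so(V)$.
\end{pro}
\pf A two-dimensional abelian subspace of $\fh^\perp$ would be conjugate to
a plane in $\ft_G$, on which $f$ has a nontrivial zero. So no such subspace
exists. Consequently the normal metric on $F$ has positive curvature, and
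$\rk G-\rk H\leq1$. Since $\dim F\equiv\rk G-\rk H\pmod2$, the ranks are
equal when $\dim F$ is even.

It remains to exclude the spaces (\ref{eq:three}). In each case we enlarge
$\fg$ to the displayed algebra and apply Lemma \ref{lem:sign} to it.

In the first space, $\so(3)$ is the principal subalgebra of $\so(5)$. The
positive roots have weights $1,1,2,3$ under its Cartan subalgebra, while
$\fh$ has weights $0,\pm1$. So $\fh^\perp$ contains the real root planes of
weights $2$ and $3$, which belong to a short and a long root. A nonzero
vector in a real root plane is conjugate to a multiple of the coroot. Hence
both edges of every chamber lie in $\Y$. Then $f$ has no zero on
$\ft_G\setminus\{0\}$, which is impossible in dimension two.

In the second space, $\fh^\perp$ is the sum of $\C^4$ and the complement of
$\fsp(2)$ in $\su(4)$. These summands show that $\Y$ contains the diagonal
elements $(1,0,0,0,-1)$ and $(1,1,0,-1,-1)$, which lie in one chamber.
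Write $f(y)=\sum f_jy_j$ with $f_1\geq\cdots\geq f_5$. After a common
permutation of the coordinates of the two elements, $f$ takes on them the
values
$$f_2-f_3\geq0\qquad\mbox{and}\qquad f_2-f_3+f_5-f_1\leq0 .$$
This contradicts Lemma \ref{lem:sign}.

In the third space, $\fh^\perp$ consists of the pairs
$$\left(\begin{pmatrix}\sigma&v\\-v^*&0\end{pmatrix},\,-c\,\sigma\right)
\in\su(3)\oplus\su(2),\qquad\sigma\in\su(2),\ v\in\C^2,$$
for a constant $c>0$. Write $\ft_G=\ft'\oplus\R$. Taking $\sigma=0$ shows
that $(1,0,-1;0)\in\Y$. Taking $\sigma=i\operatorname{diag}(1,-1)$ and
$v=(i\sqrt2,0)$, and then the negative of this element, shows that
$$(2,-1,-1;\pm c),\ (1,1,-2;\pm c)\in\Y .$$
Let $C'\subset\ft'$ be a closed chamber. The chambers $C'\times\R_{\geq0}$
and $C'\times\R_{\leq0}$ share a conjugate of $(1,0,-1;0)$, so $f$ has the
same sign on their intersections with $\Y$. Averaging over $\pm c$, we see
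that $f$ has this sign on both edges of $C'$. Thus $f$ has no zero on
$\ft'\setminus\{0\}$, again a contradiction. \qed

\section{Canonical connections}

The central step of the classification is the following.

\begin{thm}\label{thm:canonical}
In the setting of Section 3, $\Lambda(\fm)=0$.
\end{thm}

We treat the two cases of Proposition \ref{pro:fiber} separately.

\begin{lem}\label{lem:even}
If $\rk H=\rk G$, then $a_\beta=0$ for all $\beta\in\Psi$.
\end{lem}
\pf A maximal torus of $G$ has a fixed point in $F$, so we may assume that
$\rho(\ft)\subset\fh$. Then $W=\fh^\perp$ is a $\ft$-module. For
$\beta\in\Psi$ we have $\dim\fm_{\R\beta}=2$, and
Lemma \ref{lem:weights}(iii) gives $\dim W_{\R\beta}\leq1$. Hence no
nonzero weight of $W$ is proportional to an element of $\Psi$. In
particular $a_\beta\in\fh_\C$.

Suppose that $a_\beta\neq0$. The representation of $\fh$ on $W$ is
faithful, so $W$ has two weights $\nu$ and $\nu'=\nu+\beta$. They are not
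proportional to $\beta$, and neither belongs to $\Psi$.

Apply Lemma \ref{lem:weights}(i) to $\beta$ and a nonzero real vector in
$W^\nu+W^{-\nu}$. It shows that $\nu-\beta$ or $-\nu'$ lies in $\Psi$, and
hence $\nu-\beta\in\Psi$. The same argument with $\nu'$ gives
$\nu+2\beta\in\Psi$. Root strings are unbroken, so $\nu$ and $\nu'$ are
roots, necessarily in $\Phi_\fk$. As $\fk$ is a subalgebra, their
difference $\beta$ lies in $\Phi_\fk$. This is a contradiction. \qed

For the next two lemmas we assume that $F$ is the unit sphere of $V$, and
we enlarge $\fg$ to $\so(V)=\wedge^2V$. Then $\Y$ consists of the nonzero
bivectors $u\wedge v$, and up to normalization
$\Omega_{u\wedge v}=\langle\Omega(\cdot,\cdot)u,v\rangle$. Applying
Lemma \ref{lem:weights}(iii) to $E=u\wedge V_\Pi$, with
$0\neq u\in V_\Pi$, we obtain
\begin{equation}\label{eq:bound}
\begin{array}{ll}
\dim V_\Pi\leq2&\mbox{ if }\dim\fm_\Pi\equiv2\pmod4,\\
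\dim V_\Pi\leq4&\mbox{ if }\dim\fm_\Pi\equiv4\pmod8 .
\end{array}
\end{equation}
Call a pair $(\beta,\nu)$, $\beta\in\Psi$, {\em special} if
$$a_\beta V^\nu\neq0,\qquad2\nu\in\Psi,\qquad
\Omega(e_\beta,e_{2\nu})V^{-\nu}\neq0 .$$

\begin{lem}\label{lem:special}
Let $\beta\in\Psi$.
\begin{enumerate}
\item[(i)] If $\nu\in\R\beta$, then $a_\beta V^\nu=0$.
\item[(ii)] If $a_\beta V^\nu\neq0$, then $(\beta,\nu)$ or
$(\beta,-\nu-\beta)$ is special.
\end{enumerate}
\end{lem}
\pf (i) By (\ref{eq:bound}), $\dim V_{\R\beta}\leq2$. So
$\so(V_{\R\beta})$ is abelian and has only the weight zero. The operator
$a_\beta$ preserves the complexification of $V_{\R\beta}$, and its
restriction is skew of weight $\beta$. Thus the restriction vanishes.

(ii) Put $\nu'=\nu+\beta$. Since $a_\beta$ is skew, we also have
$a_\beta V^{-\nu'}\neq0$. By (i), the weights $\pm\nu,\pm\nu'$ are
distinct. Take nonzero real vectors $u\in V^\nu+V^{-\nu}$ and
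$u'\in V^{\nu'}+V^{-\nu'}$. The bivector $y=u\wedge u'$ has weights
$\pm\beta$ and $\pm(\beta+2\nu)$.

By Lemma \ref{lem:weights}(i), there is $\gamma\in\Psi$ with
$\langle\Omega(e_\beta,e_\gamma)u,u'\rangle\neq0$. Since $0$ and $-2\beta$
are not roots, $\gamma=2\nu$ or $\gamma=-2\nu'$. In the first case
$\Omega(e_\beta,e_\gamma)$ pairs $V^{-\nu}$ nontrivially with $V^{-\nu'}$,
so $(\beta,\nu)$ is special. In the second case it pairs $V^\nu$
nontrivially with $V^{\nu'}$, so $(\beta,-\nu')$ is special. \qed

\begin{lem}\label{lem:none}
There are no special pairs.
\end{lem}
\pf Let $(\beta,\nu)$ be special, and put $\gamma=2\nu$ and
$\delta=\beta+\gamma$. By Lemma \ref{lem:special}(i), the roots $\beta$ and
$\gamma$ span a plane $\Pi$. The space $V_\Pi$ has the four distinct
weights $\pm\nu,\pm(\nu+\beta)$. By (\ref{eq:bound}), the number of
elements of $\Psi\cap\Pi$ is divisible by $4$.

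{\em Step 1. No root of $\fk$ lies in $\Pi$.} Otherwise, since
$\Phi_\fk\cap\Pi$ is a closed subsystem of $\Phi\cap\Pi$, the divisibility
leaves three possibilities:
$$A_1\subset A_2,\qquad\{\mbox{long roots}\}\subset B_2,\qquad
A_1\times A_1\subset G_2 .$$
In each of them, a long root $\alpha\in\Phi_\fk\cap\Pi$ satisfies
$\langle\gamma,\alpha^\vee\rangle=\pm1$. But $\nu$ is a weight of the
$\fk$-module $V$, so
$\langle\gamma,\alpha^\vee\rangle=2\langle\nu,\alpha^\vee\rangle$ is even.
This proves the claim. Thus $\Psi\cap\Pi=\Phi\cap\Pi$ is of type
$A_1\times A_1$, $B_2$ or $G_2$.

{\em Step 2. Let $Q$ be the root lattice of $\Phi\cap\Pi$, and let
$\varepsilon:Q\to\{\pm1\}$ be a homomorphism with
$\varepsilon(\beta)=\varepsilon(\delta)=-1$. Then $\varepsilon=1$ on
exactly half of $\Phi\cap\Pi$.} Indeed, the bivector $y$ in the proof of
Lemma \ref{lem:special} has weights $\pm\beta,\pm\delta$. So the form
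$\Omega_y$, which is non-degenerate on $\fm_\Pi$, only pairs root vectors
on which $\varepsilon$ takes opposite values.

{\em Step 3. The types $A_1\times A_1$ and $G_2$ do not occur.} Here
$\dim\fm_\Pi$ is $4$ or $12$, so $\dim V_\Pi=4$ by (\ref{eq:bound}). Hence
$\beta-\nu$ is not a weight of $V$, and $a_\beta V^{-\nu}=0$. Also
$a_\gamma V^{-\nu}=0$ by Lemma \ref{lem:special}(i). On the other hand,
$$\Omega(e_\beta,e_\gamma)=[a_\beta,a_\gamma]-\Lambda[e_\beta,e_\gamma]$$
is nonzero on $V^{-\nu}$. Therefore $\delta$ is a root, which excludes
$A_1\times A_1$.

In $G_2$, each of the three nonzero classes of $Q/2Q$ contains four roots.
So there is an $\varepsilon$ with
$\varepsilon(\beta)=\varepsilon(\delta)=-1$, and it equals $1$ on only four
of the twelve roots. This contradicts Step 2.

{\em Step 4. The type $B_2$ does not occur.} Write the roots as
$\pm2x_1$, $\pm2x_2$ and $\pm x_1\pm x_2$. If $\gamma$ is short, there is an
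$\varepsilon$ which equals $1$ on $\pm\gamma$ and $-1$ on the other six
roots. This contradicts Step 2. So we may assume that $\gamma=2x_2$ and
$\nu=x_2$.

Put $\alpha=2x_1$, and take $0\neq u\in V^\nu$. The bivector
$\operatorname{Re}u\wedge\operatorname{Im}u$ has weight zero, so
Lemma \ref{lem:weights}(i) gives $\Omega(e_\alpha,e_{-\alpha})u\neq0$. As
$\nu$ is orthogonal to $\alpha$, we have $\rho([e_\alpha,e_{-\alpha}])u=0$.
Hence $a_\alpha u\neq0$ or $a_{-\alpha}u\neq0$. Changing the sign of $x_1$
if necessary, we may assume the former.

Since $2(\nu+\alpha)$ is not a root, Lemma \ref{lem:special}(ii) shows that
$(\alpha,\nu)$ is special. That is,
$\Omega(e_\alpha,e_\gamma)V^{-\nu}\neq0$. Now $\alpha+\gamma$ is not a
root and $a_\gamma V^{-\nu}=0$. It follows that
$a_\gamma a_\alpha V^{-\nu}\neq0$, so $a_\gamma V^{2x_1-x_2}\neq0$. By
Lemma \ref{lem:special}(ii), one of $4x_1\pm2x_2$ must then be a root,
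which is false. \qed

\noindent{\bf Proof of Theorem \ref{thm:canonical}.} By
Proposition \ref{pro:fiber}, either Lemma \ref{lem:even} applies, or we may
take $F$ to be a sphere. In the latter case every $a_\beta$ vanishes by
Lemmas \ref{lem:special}(ii) and \ref{lem:none}. \qed

To finish, we use the following part of the classification in \cite{BB}
(see also \cite{Zi}). Let $H'\subset K'\subset U$ be compact connected Lie
groups, with $U$ semisimple and almost effective on $U/K'$, and with
$\dim K'/H'\geq2$. If the canonical connection of $U/H'\to U/K'$ is fat,
then $(\mathfrak u,\fk')$ is a symmetric pair. Fatness here means that
$\ad Z$ is invertible on $\fk'^\perp$ for all nonzero $Z\in\fk'$ orthogonal
to $\fh'$.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}.} By
Propositions \ref{pro:abelian} and \ref{pro:rank}, we may assume that
$\fg_0$ is not abelian and that we are in the setting of Section 3. By
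Theorem \ref{thm:canonical} the connection is canonical. In particular
$\Omega$ takes values in $\rho(\fk)$. So $\fk$ is transitive on $F$, and
$\fl$ is transitive on $M$. Fatness now says that $\ad Z$ is invertible on
$\fm$ for all nonzero $Z\in\fk$ orthogonal to $\rho^{-1}(\fh)$.

Let $A\subset G$ be the closure of the group generated by the image of the
center of $\fk$. It is not transitive on $F$, since otherwise $\rho(\fk)$
would be abelian. The semisimple part of $\fk$ acts transitively on $F/A$,
so $\dim F/A\geq2$. Let $\fh'\supset\rho^{-1}(\fh)$ be the isotropy algebra
of $\fk$ on $F/A$. It is the sum of the center of $\fk$ and the Lie algebra
of a closed subgroup of the semisimple part.

A Cartan involution of $\fl$ fixing $\fk$ gives a compact form
$\mathfrak u\supset\fk$ of $\fl_\C$. The triple
$\fh'\subset\fk\subset\mathfrak u$ satisfies the hypotheses of the result
just quoted. Hence $[\fm,\fm]\subset\fk$, and (b) holds.

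If $L$ is compact, then (a) is excluded. By (b), $M\to B$ is then a
fibration of compact homogeneous spaces with its canonical connection, and
these are the bundles classified in \cite{BB}. \qed

For principal bundles the resulting list is short.

\begin{cor}\label{cor:principal}
Let $G$ be nonabelian. Suppose that a principal $G$-bundle has a fat
connection which is invariant under a unimodular group, or which is locally
homogeneous over a closed base. Then $\fg=\su(2)$, and the base is locally
a Wolf space or its noncompact dual. The connection is the canonical one
associated with an $\su(2)$-factor of the isotropy algebra. This factor
belongs to a long root, except in type $G_2$, where both factors occur.
\end{cor}
\pf We are in case (b) with $\fh=0$. By Lemma \ref{lem:sign},
$\rk G=1$. Thus $\rho$ projects $\fk$ onto an ideal $\su(2)$, with roots
$\pm\gamma$. Fatness means that no element of $\Psi$ is orthogonal to
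$\gamma$. Hence $\fl$ is simple and
$\Phi_\fk=\{\pm\gamma\}\cup(\Phi\cap\gamma^\perp)$.

If $\gamma$ is long, this is the pair defining a Wolf space. If $\gamma$ is
short in type $B$, $C$ or $F$, there is a root $\gamma'\perp\gamma$ such
that $\gamma+\gamma'$ is a root, so this set is not closed. In type $G_2$,
either choice of $\gamma$ gives $\fk=\so(4)$. \qed

The following examples show the role of the hypotheses.

\medskip

\noindent{\bf Example 4.1} Let $\fk=\ft$ be a Cartan subalgebra of a compact
semisimple algebra. Let $V=\C\oplus\R$, where $\ft$ acts on $\C$ by a root
$\beta$. Then $a_\beta$ can be any element of the line $\so(V)^\beta$, so
the sphere bundle has a complex one-parameter family of invariant
connections. By Theorem \ref{thm:main}, none is fat. In contrast, a flag
manifold carries invariant fat circle bundles. So the condition
$\dim F\geq2$ is needed.

\medskip

\noindent{\bf Example 4.2} Let $J_1,\dots,J_k$ be anticommuting skew integer
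matrices of size $n$ with $J_j^2=-1$. The forms $\langle J_j\cdot,\cdot\rangle$
are the components of the curvature of a fat $T^k$-bundle over $T^n$. Its
pull-back to $\R^n$ is invariant under a two-step nilpotent group. Hence
case (a) occurs for fibers of every dimension.

\medskip

\noindent{\bf Example 4.3} The canonical $SO(3)$-connection on $\wedge^2_+$
over real hyperbolic four-space is fat. It is invariant under a simply
transitive solvable group $L$. Here $\fk=0$, so every linear map
$\fl\to\so(3)$ is a Wang map, and all maps near the given one are fat.
Neither (a) nor (b) holds for this $L$. Thus unimodularity cannot be
dropped.

\section{Symmetries of fat principal bundles}

In this section no transitivity is assumed. The argument examines the
maximum of a momentum map, as one does for Hamiltonian circle actions.

\begin{thm}\label{thm:sym}
Let $\theta$ be a fat connection on a principal $G$-bundle $P$ over a
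closed manifold $B$, and assume that $\rk G\geq2$. Then every compact
connected Lie group acting on $P$ by bundle automorphisms preserving
$\theta$ acts trivially on $B$.
\end{thm}
\pf Choose an invariant metric on $B$. Let $\xi$ be a vector field on $P$
generated by the action, and suppose that its projection $\bar\xi$ to $B$
is not identically zero. The equivariant function $\varphi=\theta(\xi)$ has
covariant derivative $-\iota_{\xi}\Omega$. By fatness, $\varphi$ is not
identically zero. The function $|\varphi|^2$ descends to $B$, and
\begin{equation}\label{eq:moment}
d|\varphi|^2=-2\,\Omega_\varphi(\bar\xi,\cdot).
\end{equation}
Let $b$ be a point where it is maximal. Choose $p\in P$ over $b$, and put
$y=\varphi(p)\neq0$. By (\ref{eq:moment}) and fatness, $\bar\xi(b)=0$. The
linearization $A$ of $\bar\xi$ at $b$ is nonzero, because $\bar\xi$ is a
nonzero Killing field.

The flow of $\xi$, composed with the right action of $\exp(-ty)$, fixes $p$
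and acts on $T_bB$ by $\exp(tA)$. Hence $\Omega_z$ at $p$ is $A$-invariant
for every $z$ in the centralizer $\fg_y$ of $y$. It follows that
$$Q_z(v,w)=\Omega_z(Av,w)$$
is symmetric. For $z\neq0$ its kernel is $\ker A$, so it defines a
non-degenerate form on the nonzero space $T_bB/\ker A$.

Since $\dim\fg_y\geq2$, the set $\fg_y\setminus\{0\}$ is connected, and the
signature of $Q_z$ is constant on it. By (\ref{eq:moment}), the Hessian of
$|\varphi|^2$ at $b$ is $-2Q_y$. So $Q_y$ is positive definite on
$T_bB/\ker A$, while $Q_{-y}$ is negative definite. This is a
contradiction. \qed

\noindent{\bf Remark.} The theorem applies to tori as well. It is
consistent with Example 4.2, where the translations of $\R^n$ lift to
symmetries, but no circle of translations of $T^n$ does. It fails in rank
one, as the Hopf bundles show.

\section{Concluding remarks}

Theorem \ref{thm:main} settles the classification over compact homogeneous
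spaces. Over a closed locally homogeneous base, it leaves only torus
bundles and canonical connections on locally symmetric spaces. We end with
three questions which our methods do not answer.

\medskip

{\bf Question 1}: Is there a fat principal bundle over a closed manifold
whose structure group is nonabelian of rank at least two?

By Corollary \ref{cor:principal} and Theorem \ref{thm:sym}, such a
connection is not locally homogeneous, and no compact connected group of
its symmetries moves the base. The first case is $G=U(2)$ over a manifold
of dimension eight.

\medskip

{\bf Question 2}: Is the fiber of a fat bundle over a closed manifold
always covered by a torus or by a sphere?

Section 3 depends on the fact that the root spaces of $\fm$ are
one-dimensional. We do not know what should replace this when the base has
no symmetry.

\medskip

{\bf Question 3}: Which fibers occur over homogeneous spaces of
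non-unimodular groups?

For these groups the invariant volume form can be exact in the relative
complex, so Proposition \ref{pro:rank} fails. Example 4.3 shows that
invariant fat connections then come in large families.

\end{document}
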